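\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rg}{\mathrm{g}}
\DeclareMathOperator{\rdiv}{div}
\DeclareMathOperator{\tr}{tr}

\title{A short derivation of the quantum correction\\ of St\"ackel systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The formula of Duval and Valent for the quantum correction of a St\"ackel system
is proven without evaluating any Christoffel symbol or curvature component of
the metric. The exact criterion for quantum integrability follows, in every
dimension and signature.
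\end{abstract}

\section{Introduction}

The aim of this article is to give a short proof of the main result of Duval and
Valent \cite[Proposition 3.9 and Corollary 3.10]{DV} on the quantization of
St\"ackel systems.

The ``minimal'' quantization sends a quadratic observable $P=P^{jk}\xi_j\xi_k$
to the operator $\widehat P=-\nabla_j\circ P^{jk}\circ\nabla_k$, and a
classically integrable system is called quantum integrable when its quantized
integrals commute. For two observables in involution, the obstruction is the
divergence of a skew-symmetric tensor $B_{P,Q}$, the quantum correction, which
involves the Riemann tensor and two derivatives of $P$ and $Q$. The result in
question says that, for the Killing tensors of a St\"ackel system, only the
Ricci tensor remains:
\begin{equation}\label{intro}
B^{jk}_{P,Q}=-2\,P^{\ell[j}R_{\ell m}Q^{k]m}.
\end{equation}
Quantum integrability therefore holds under the Robertson condition, i.e., when
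the Ricci tensor is diagonal in the separating coordinates.

This condition goes back to Robertson \cite{Rob} and Eisenhart \cite{Eis}. The
case where $Q$ is the metric is due to Carter \cite{Car}. Benenti, Chanu and
Rastelli \cite{BCR1,BCR2} settled the commutation problem for St\"ackel systems
by expanding the commutators in separating coordinates and using Eisenhart's
evaluation of the Ricci tensor; their method is extended in \cite{DKN}. The
proof of the tensor identity (\ref{intro}) in \cite{DV} computes the connection,
the curvature and each term of $B_{P,Q}$ in a moving frame. Kress and Matveev
\cite{KM} have given a brief proof of commutativity for a different
quantization, in which the St\"ackel determinant replaces the Riemannian density
and no correction arises.

The proof below rests on one observation. At a given point, the
$(j,k)$-component of the difference of the two sides of (\ref{intro}) is an
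alternating form on the $n$-dimensional space of Killing tensors of the system.
Its kernel is easily seen to contain the metric, and also the tensors with
$Q^{jj}=Q^{kk}=0$ at that point. These span a hyperplane, so the form is zero.

One clause of \cite{DV} has to be amended. Corollary 3.10 there presents the
Robertson condition as necessary for quantum integrability too, a claim which
its authors later withdrew \cite{DV2}. The condition is equivalent to the
vanishing of the tensors $B_{P,Q}$, whereas quantum integrability is equivalent
to the weaker pre-Robertson condition of \cite{BCR2}. We prove both
equivalences and give an example which tells them apart.

Section \ref{Classical} collects the classical facts that are needed. In Section
\ref{Quantum} we derive the general commutator formula by integration by parts,
prove (\ref{intro}) and the integrability criterion, and turn to examples. The
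last section compares the argument with earlier ones.

\section{Classical integrable systems}\label{Classical}

\subsection{Killing tensors}

Let $(M,\rg)$ be a pseudo-Riemannian manifold of dimension $n$, with Levi-Civita
connection $\nabla$. Our conventions are those of \cite{DV}:
\begin{equation}\label{Riemann}
R^{k}{}_{m,r\ell}
=\partial_r\Gamma^k_{m\ell}-\partial_\ell\Gamma^k_{mr}
+\Gamma^k_{rs}\Gamma^s_{m\ell}-\Gamma^k_{\ell s}\Gamma^s_{mr},
\qquad
R_{m\ell}=R^{k}{}_{m,k\ell},
\end{equation}
and $C^{[jk]}=\frac12(C^{jk}-C^{kj})$. Symmetric contravariant tensors are
identified with homogeneous polynomials on $T^*M$, with Poisson bracket
$\{P,Q\}=\partial_{\xi_i}P\,\partial_iQ-\partial_{\xi_i}Q\,\partial_iP$. The
letter $\rg$ also stands for $\rg^{jk}\xi_j\xi_k$.

A quadratic polynomial $P$ is a Killing tensor if $\{\rg,P\}=0$, that is, if
$\nabla^{(i}P^{jk)}=0$. The trace of this equation reads
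\begin{equation}\label{trace}
\nabla_mP^{km}=-\tfrac12\nabla^k\tr P .
\end{equation}

\subsection{The St\"ackel systems}

Summations are written explicitly in this subsection. On a coordinate box, let
$S(x)$ be an invertible $n\times n$ matrix whose $i$-th column $S_i$ is a
function of $x^i$ alone, and put $A=S^{-1}$. Given functions $f_i(x^i)$, the
associated St\"ackel system is
\begin{equation}\label{integrals}
I_a=\sum_iA^i_a(x)\left(\tfrac12\xi_i^2+f_i(x^i)\right),\qquad a=1,\ldots,n.
\end{equation}
The Hamiltonian is $I_1$, and the metric is diagonal with $\rg^{ii}=A^i_1\neq0$.
The quadratic parts $I_{2,a}$ of the $I_a$ form a basis of the vector space
\begin{equation}\label{K}
\cK=\Big\{\,Q=\sum_iQ^i(x)\,\xi_i^2\ :\
c_Q=\sum_iQ^i(x)\,S_i(x^i)\ \text{is a constant vector}\,\Big\}.
\end{equation}
This space contains $\rg$. At any point $x_0$, the map
$Q\mapsto(Q^1(x_0),\ldots,Q^n(x_0))$ is an isomorphism of $\cK$ onto $\bR^n$.

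\begin{lem}\label{Staeckel}
Let $P,Q\in\cK$ and $j\neq k$.
\begin{enumerate}
\item[(i)] The $I_a$ are in involution and $\{P,Q\}=0$. In particular, $\cK$
consists of Killing tensors.
\item[(ii)] If $Q^j(x_0)=Q^k(x_0)=0$, then every $Q^i$ is constant on the
surface $\Sigma$ through $x_0$ along which only $x^j$ and $x^k$ vary.
\item[(iii)] The function $(P^jQ^k-P^kQ^j)\det S$ does not depend on $x^j$ or
$x^k$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Differentiating $c_Q$ gives $\partial_mQ^i=-(AS_m')^i\,Q^m$, so that
$P^m\partial_mQ^i=Q^m\partial_mP^i$. With $h_i=\xi_i^2+2f_i$ we obtain
\[
\Big\{\sum_mP^mh_m,\sum_iQ^ih_i\Big\}
=2\sum_{i,m}\left(P^m\partial_mQ^i-Q^m\partial_mP^i\right)\xi_mh_i=0,
\]
and the case $f_i=0$ is $\{P,Q\}=0$.

(ii) Only the columns $S_j$ and $S_k$ vary along $\Sigma$. The numbers
$Q^i(x_0)$ thus solve the system $\sum_iQ^iS_i=c_Q$ at every point of $\Sigma$,
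and the solution is unique.

(iii) This is the determinant of $S$ with $S_j,S_k$ replaced by $c_P,c_Q$.
\end{proof}

\section{Minimal quantization of integrable systems}\label{Quantum}

\subsection{Quantizing quadratic and cubic observables}

Half-densities are identified with functions by means of the Riemannian
density, against which all integrals are taken. A function on $M$ is quantized
as a multiplication operator. For $P$ quadratic and $T$ cubic, the rules of
\cite{Car,DV} are
\begin{equation}\label{rules}
\widehat P=-\nabla_j\circ P^{jk}\circ\nabla_k,
\qquad
\widehat T=-\frac i2\left(\nabla_j\circ T^{jk\ell}\circ\nabla_k\nabla_\ell
+\nabla_j\nabla_k\circ T^{jk\ell}\circ\nabla_\ell\right).
\end{equation}
Given two quadratic observables $P$ and $Q$, put
\begin{gather*}
N(Q)^k_\ell=\nabla_\ell\nabla_mQ^{km}+R^k{}_{m,r\ell}\,Q^{mr},\\
G^{jk}=\nabla_\ell P^{mj}\,\nabla_mQ^{k\ell},
\qquad
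(PRQ)^{jk}=P^{j\ell}R_{\ell m}Q^{mk}.
\end{gather*}
In this notation, the quantum correction defined in \cite{DV} is
\begin{equation}\label{B}
B^{jk}_{P,Q}
=P^{\ell[j}N(Q)^{k]}_\ell-Q^{\ell[j}N(P)^{k]}_\ell-G^{[jk]}-(PRQ)^{[jk]}.
\end{equation}
Exchanging $P$ and $Q$ transposes both $G$ and $PRQ$, hence $B_{Q,P}=-B_{P,Q}$.

The role of this tensor is explained by the next formula, which is stated in
\cite{DV} with the computation omitted.

\begin{pro}\label{Commutator}
For all homogeneous quadratic observables $P,Q$ on $T^*M$,
\begin{equation}\label{comm}
[\widehat P,\widehat Q]
=i\,\widehat{\{P,Q\}}+\tfrac23\big(\nabla_jB^{jk}_{P,Q}\big)\nabla_k .
\end{equation}
\end{pro}

\begin{proof}
Take real test functions $\phi,\psi$, and denote their covariant derivatives by
subscripts. With $X^m=P^{mj}\phi_j$ and $Y^\ell=Q^{k\ell}\psi_k$, the symmetry
of $\widehat P$ and $\widehat Q$ gives
\[
\int\phi\,[\widehat P,\widehat Q]\psi
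=\int\rdiv X\,\rdiv Y-(\phi\leftrightarrow\psi).
\]
Integrating the divergence of $\nabla_XY-(\rdiv Y)X$ yields Yano's formula
\cite{Yano},
\[
\int\rdiv X\,\rdiv Y
=\int\left(\nabla_\ell X^m\,\nabla_mY^\ell+R_{\ell m}X^mY^\ell\right).
\]
Expand the right-hand side by the Leibniz rule. The term
$P^{mj}Q^{k\ell}\phi_{j\ell}\psi_{km}$ is symmetric in $\phi,\psi$ and drops
out, leaving
\begin{equation}\label{weak}
\int\phi\,[\widehat P,\widehat Q]\psi
=\int U^{jk\ell}(\phi_{j\ell}\psi_k-\psi_{j\ell}\phi_k)
+2\int(G+PRQ)^{[jk]}\phi_j\psi_k,
\end{equation}
where $U^{jk\ell}=P^{jm}\nabla_mQ^{k\ell}-Q^{jm}\nabla_mP^{k\ell}$ is symmetric
in $k,\ell$. The bracket $T=\{P,Q\}$ has components
$T^{jk\ell}=\frac23(U^{jk\ell}+U^{k\ell j}+U^{\ell jk})$, so that
\[
U^{jk\ell}=\tfrac12T^{jk\ell}+\tfrac23U^{[jk]\ell}+\tfrac23U^{[j\ell]k}.
\]
In (\ref{weak}), the first of these three terms contributes
$\int\phi\,i\widehat T\psi$, by (\ref{rules}). The second contributes
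$\frac23\int U^{[jk]\ell}\nabla_\ell(\phi_j\psi_k)$. The third contributes
nothing, Hessians being symmetric. Now the Ricci identity
$\nabla_\ell\nabla_mQ^{k\ell}=N(Q)^k_m+R_{m\ell}Q^{\ell k}$ shows that
\begin{align*}
\nabla_\ell U^{[jk]\ell}
&=P^{m[j}N(Q)^{k]}_m-Q^{m[j}N(P)^{k]}_m+2(G+PRQ)^{[jk]}\\
&=B^{jk}_{P,Q}+3(G+PRQ)^{[jk]}.
\end{align*}
Thus (\ref{weak}) equals
$\int\phi\,i\widehat T\psi-\frac23\int B^{jk}_{P,Q}\phi_j\psi_k$. Since
$B_{P,Q}$ is skew-symmetric, a last integration by parts gives (\ref{comm}).
\end{proof}

\begin{rmk}\label{potentials}
Potentials $V,W$ cause no further correction. Indeed, (\ref{rules}) gives
\[
[\widehat P+V,\widehat Q+W]=[\widehat P,\widehat Q]-2Z^k\nabla_k-\rdiv Z,
\qquad Z^k=P^{jk}\partial_jW-Q^{jk}\partial_jV,
\]
and $2Z^k\xi_k$ is the part of degree one of $\{P+V,Q+W\}$. So $Z=0$ for
observables in involution.
\end{rmk}

We shall also need Carter's special case \cite{Car} of (\ref{intro}).

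\begin{lem}\label{Carter}
If $P$ is a Killing tensor, then $B^{jk}_{P,\rg}=-2(PR\rg)^{[jk]}$.
\end{lem}

\begin{proof}
For $Q=\rg$ we have $G=0$ and $N(\rg)^k_\ell=-R^k_\ell$. The tensor
$\rg^{\ell j}N(P)^k_\ell$ is symmetric, by (\ref{trace}) and the symmetries of
the Riemann tensor. Substitute in (\ref{B}).
\end{proof}

\subsection{The quantum St\"ackel system}

From here on, the summation convention is dropped.

\begin{thm}\label{Main}
For every St\"ackel system and all $P,Q\in\cK$,
\begin{equation}\label{main}
B^{jk}_{P,Q}=-2(PRQ)^{[jk]}=-(P^jQ^k-P^kQ^j)\,R_{jk}.
\end{equation}
\end{thm}

\begin{proof}
Fix a point $x_0$ and indices $j\neq k$, and consider the alternating bilinear
form
\[
E(P,Q)=\big(B^{jk}_{P,Q}+2(PRQ)^{[jk]}\big)(x_0)
\]
on $\cK$. By Lemma \ref{Carter}, its kernel contains $\rg$. The subspace
\[
\cK_0=\{Q\in\cK\ :\ Q^j(x_0)=Q^k(x_0)=0\}
\]
has codimension two and does not contain $\rg$. It is enough to show that
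$\cK_0$ lies in the kernel too: $E$ then descends to an alternating form on a
line, and vanishes.

So let $Q\in\cK_0$. By Lemma \ref{Staeckel}(ii), along $\Sigma$ all the $Q^m$
are constant and $Q^j=Q^k=0$. Every term of $E$ with a factor $Q^j$ or $Q^k$
disappears, and what is left is
\begin{equation}\label{reduced}
2E(P,Q)=\big(P^jN(Q)^k_j-G^{jk}\big)(x_0)-(j\leftrightarrow k).
\end{equation}
As the metric is diagonal, $\Gamma^a_{bc}$ vanishes identically when $a,b,c$ are
pairwise distinct. The same is then true of
\begin{equation}\label{nabla}
\nabla_cQ^{ab}=\delta^{ab}\partial_cQ^a+\Gamma^a_{cb}Q^b+\Gamma^b_{ca}Q^a
\end{equation}
and of $\nabla_cP^{ab}$. Below, $\sum'$ is the sum over $m\neq j,k$.

For $s\in\{j,k\}$, (\ref{nabla}) gives
$\sum_m\nabla_mQ^{sm}=\sum'Q^m\Gamma^s_{mm}$ along $\Sigma$. Since $\partial_j$
is tangent to $\Sigma$, and $\Gamma^k_{js}=0$ for the other values of $s$, we get
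\[
N(Q)^k_j
={\sum}'Q^m\Big(\partial_j\Gamma^k_{mm}+\sum_s\Gamma^k_{js}\Gamma^s_{mm}
+R^k{}_{m,mj}\Big)
={\sum}'Q^m\,\Gamma^k_{mm}\Gamma^m_{mj}.
\]
Indeed, by the definition (\ref{Riemann}), the parenthesis equals
$\partial_m\Gamma^k_{mj}+\sum_s\Gamma^k_{ms}\Gamma^s_{mj}$, where only the
product with $s=m$ can be nonzero.

In $G^{jk}=\sum_{\ell,m}\nabla_\ell P^{mj}\,\nabla_mQ^{k\ell}$, a term with
$\ell\neq m$ has a factor with three distinct indices unless
$\{\ell,m\}=\{j,k\}$, and in that case $\nabla_mQ^{k\ell}=0$ on $\Sigma$ by
(\ref{nabla}). The terms with $\ell=m$ give
\[
G^{jk}={\sum}'\big(\Gamma^m_{mj}P^j+\Gamma^j_{mm}P^m\big)\,\Gamma^k_{mm}Q^m .
\]
Consequently
\[
P^jN(Q)^k_j-G^{jk}=-{\sum}'P^mQ^m\,\Gamma^j_{mm}\Gamma^k_{mm}.
\]
This is symmetric in $j,k$, so (\ref{reduced}) vanishes.
\end{proof}

\begin{cor}[cf.\ \cite{BCR2,DV}]\label{Criterion}
Consider a St\"ackel system (\ref{integrals}) with arbitrary potentials $f_i$,
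and put $\rho=|\det(\rg_{jk})|^{1/2}/\det S$.
\begin{enumerate}
\item[(i)] All the corrections $B_{I_{2,a},I_{2,b}}$ vanish if and only if the
Robertson condition holds:
\begin{equation}\label{Robertson}
R_{jk}=0\qquad\text{for all } j\neq k.
\end{equation}
The system is then quantum integrable.
\item[(ii)] The system is quantum integrable if and only if the pre-Robertson
condition holds:
\begin{equation}\label{preRobertson}
\partial_j(\rho R_{jk})=0\qquad\text{for all } j\neq k.
\end{equation}
\end{enumerate}
\end{cor}

\begin{proof}
Let $P=I_{2,a}$ and $Q=I_{2,b}$. By Lemma \ref{Staeckel}(i) and Remark
\ref{potentials}, we have $\{P,Q\}=0$ and
$[\widehat I_a,\widehat I_b]=[\widehat P,\widehat Q]$. The divergence of a
skew-symmetric tensor $B$ is $v^{-1}\sum_j\partial_j(vB^{jk})$, with
$v=\rho\det S$. Hence (\ref{comm}), (\ref{main}) and Lemma \ref{Staeckel}(iii)
yield
\begin{equation}\label{explicit}
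[\widehat P,\widehat Q]
=-\frac{2}{3\rho}\sum_{j,k}(P^jQ^k-P^kQ^j)\,\partial_j(\rho R_{jk})\,\partial_k ,
\end{equation}
which extends by bilinearity to all $P,Q\in\cK$. Sufficiency in (i) and (ii) is
read off from (\ref{main}) and (\ref{explicit}). For necessity, apply the same
formulas to the elements of $\cK$ which equal $\xi_j^2$ and $\xi_k^2$ at a given
point.
\end{proof}

\subsection{The quantum ellipsoid and Neumann systems}

Jacobi's system on the ellipsoid, with its harmonic potential, is of St\"ackel
form in ellipsoidal coordinates, and so is Neumann's system on the sphere in
sphero-conical coordinates; see \cite{Mos} and \cite[Section 2]{DV} for these
classical facts. The sphere is an Einstein manifold, so it satisfies
(\ref{Robertson}). On the ellipsoid, the coordinate lines are lines of curvature
by Dupin's theorem. Both fundamental forms are thus diagonal, and so is the
Ricci tensor, by the Gauss equation. The two systems are therefore quantum
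integrable.

\subsection{A quantum integrable system with non-diagonal Ricci tensor}

On the half-space $w=x^1+x^2>0$ of $\bR^6$, take the St\"ackel matrix with
columns
\[
S_1=x^1e_1-e_2-\cdots-e_6,\qquad S_2=x^2e_1+e_2,\qquad S_m=e_m\quad(m\geq3),
\]
where $(e_a)$ is the standard basis, and let $f_i=0$. Then $\det S=w$ and
\[
I_1=\frac1{2w}\sum_i\xi_i^2,\qquad I_2=\tfrac12\xi_2^2-x^2I_1,\qquad
I_m=\tfrac12\xi_m^2\quad(m\geq3).
\]
The metric is $e^{2\varphi}\sum_i(dx^i)^2$ with $\varphi=\frac12\log w$. Hence
$\rho=w^2$, and
$R_{jk}=-4(\partial_j\partial_k\varphi-\partial_j\varphi\,\partial_k\varphi)$
for $j\neq k$. The only nonzero off-diagonal components are
$R_{12}=R_{21}=3/w^2$, so that (\ref{preRobertson}) holds while
(\ref{Robertson}) fails.

Commutativity can also be seen directly. The operators
$D_a=-2w\circ\widehat I_a\circ w^{-1}$ are
\[
D_1=w^{-1}\sum_i\partial_i^2,\qquad D_2=\partial_2^2-x^2D_1,\qquad
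D_m=\partial_m^2\quad(m\geq3),
\]
and $[\partial_2^2,D_1]=-2w^{-1}\partial_2\circ D_1=[x^2D_1,D_1]$. The mechanism
is the known one of $R$-separation \cite{KaMi}, here with the factor $w^{-1}$.

\section{Discussion and outlook}

The proofs in \cite{BCR1,BCR2} and \cite{DV} bring in the Ricci tensor by working
out the curvature of a St\"ackel metric, and then recognizing the result inside
a second, separate computation. Neither step is needed here. The Ricci tensor
enters (\ref{main}) through the contraction $N(\rg)^k_\ell=-R^k_\ell$, and
skew-symmetry carries it from the pairs $(P,\rg)$ to all pairs. The second-order
equations satisfied by a St\"ackel metric are never used, and all we need to
know of its Christoffel symbols is that those with three distinct indices
vanish. Likewise, the weak form (\ref{weak}) of the commutator avoids third and
fourth derivatives of the wave function, and with them the derivatives of the
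curvature.

Proposition \ref{Commutator} and Lemma \ref{Carter} do not assume separability.
They show, for instance, that on an Einstein manifold every quantized quadratic
Killing tensor commutes with the Laplacian, as found by Carter. It is natural to
ask whether the reduction to $\cK_0$ has a counterpart for the block-separable
metrics of \cite{DKN}; we have not pursued this.

\end{document}
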